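\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Simple Closed Geodesics in Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Main}{Theorem}
\newtheorem*{Def}{Definition}
\newtheorem*{Conj}{Conjecture}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
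We study self-intersections of closed Teichm\"uller geodesics in the moduli space of Riemann surfaces of genus $g\ge2$. We show that the closed geodesics which are not simple form an exponentially small proportion of all closed geodesics. The number of simple closed geodesics of length at most $R$ is therefore asymptotic to $e^{hR}/hR$, where $h=6g-6$.

We also show that a typical closed geodesic has an embedded tubular neighborhood whose radius is at least a fixed negative power of its length, and that there are exponentially many pairwise disjoint simple closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

How many of the closed geodesics in moduli space are simple? Fix a genus $g\ge 2$ and put $h=6g-6$. Let $\cT$ be Teichm\"uller space with the Teichm\"uller metric $d=\frac12\log K$, and let $\Gamma$ be the group of transformations of $\cT$ induced by orientation preserving mapping classes. Moduli space is $\cM=\cT/\Gamma$, with the quotient distance $d_{\cM}$. We write $\pi:\cQ^1\to\cT$ for the bundle of unit area holomorphic quadratic differentials, and $g_t$ for the Teichm\"uller flow.

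\begin{Def}[Simple Closed Geodesic]
A closed geodesic $\gamma$ is a periodic orbit of the flow in $\cQ^1/\Gamma$, and its length $\ell(\gamma)$ is its least period. It is simple if the corresponding curve $\R/\ell(\gamma)\mathbb Z\to\cM$ is injective.
\end{Def}

A lift of this curve is a geodesic $\tilde\gamma\subset\cT$, which is translated through the distance $\ell(\gamma)$ by an element $\phi_\gamma\in\Gamma$. This element is pseudo-Anosov and $\tilde\gamma$ is its only axis \cite{Be}, so $\phi_\gamma$ determines $\gamma$.

\begin{Def}[Clearance]
The clearance of a closed geodesic $\gamma$ is
$$w(\gamma)=\inf\{d(\tilde\gamma,\psi\tilde\gamma)\ |\ \psi\in\Gamma-\langle\phi_\gamma\rangle\}.$$
\end{Def}

A closed geodesic with positive clearance is simple and avoids the orbifold points of $\cM$, and its tubular neighborhood of radius $w(\gamma)/2$ is embedded.

The counting of closed geodesics in $\cM$ goes back to Veech \cite{Ve}, and the asymptotics were found in \cite{EsMi}:

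\vskip 5pt
\noindent{\bf Theorem:} (Eskin and Mirzakhani) The number $N(R)$ of closed geodesics of length at most $R$ is asymptotic to $e^{hR}/hR$.
\vskip 5pt

The simple ones are singled out in Farb's problem list \cite{Fa}, which asks about their length spectrum and about how to recognize them. As far as we know, their growth rate has not been determined. On a hyperbolic surface the number of simple closed geodesics grows only polynomially (\cite{BiSe}, \cite{Mi}). In dimension three or more, all closed geodesics of a \emph{generic} Riemannian metric on a closed manifold are simple \cite{Ra}, but this says nothing about a given metric. For the case of hyperbolic 3-manifolds, see \cite{AHS} and \cite{ChRe}. Moduli space has further difficulties of its own. Its metric is neither Riemannian nor smooth, its geodesic flow is not uniformly hyperbolic, and a typical long closed geodesic travels far into the thin part. It also contains a dense family of totally geodesic hyperbolic surfaces, the Teichm\"uller curves, on which almost all closed geodesics do cross themselves.

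We prove the following theorem in section 5:

\begin{Main}
There is a $\kappa>0$ such that the number of closed geodesics of length at most $R$ which are not simple is $O(e^{(h-\kappa)R})$. In particular, the number of simple closed geodesics of length at most $R$ is asymptotic to $e^{hR}/hR$.
\end{Main}

It follows from an estimate which also counts near misses:

\begin{Main}
There are $C,\kappa>0$ such that for all $R\ge1$ and $\delta>0$,
$$\#\{\gamma\ |\ \ell(\gamma)\le R,\ w(\gamma)<\delta\}\le CR^2\big(\delta^\kappa+e^{-\kappa R}\big)e^{hR}.$$
In particular, there is a $B>0$ such that all but $o(N(R))$ of the closed geodesics of length at most $R$ satisfy $w(\gamma)\ge R^{-B}$.
\end{Main}

We do not determine the best value of $B$. Some negative power is unavoidable: since $\cM$ has finite volume, every long closed geodesic satisfies $w(\gamma)\le C\ell(\gamma)^{-1/(h-1)}$. The same method applies to intersections between different curves:

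\begin{Main}
There are $C,\kappa>0$ such that any curve in $\cM$ of length at most $R$ meets at most $Ce^{(h-\kappa)R}$ of the closed geodesics of length at most $R$. Consequently, for large $R$ there are at least $e^{\kappa R/2}$ pairwise disjoint simple closed geodesics of length at most $R$.
\end{Main}

A self-intersection cuts a closed geodesic into two loops, and we keep the shorter one. Cutting a geodesic and keeping the shorter piece is a device used by Lafont and Schmidt \cite{LaSc} and by Burns and Gutkin \cite{BuGu} in the problem of blocking geodesics by finite sets. In section 3 we show that segments which close up to within $\delta$ have measure at most of order $\delta^h$, with a constant that deteriorates only polynomially in the thin part. In section 4 we use the longer loop, along which the flow has time to contract, to surround the closed geodesic by a flow box of measure about $e^{-hR}$ whose orbits follow the shorter loop exponentially closely. Sliding the two ends of the loop accounts for a factor $\delta^2$, and the theorems come from the remaining factor $\delta^{h-2}$. Flow boxes of this kind go back to Margulis \cite{Mar}. The use of the Hodge norm to measure hyperbolicity is due to Forni \cite{Fo}, and it was applied to volume and counting problems in \cite{ABEM} and \cite{EsMi}.

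Our counts are dominated by the principal stratum. We expect, but do not prove, the corresponding statement for every orbit closure:

\begin{Conj}
In every $SL(2,\R)$-orbit closure in $\cQ^1/\Gamma$ which is not a single closed orbit, the simple closed geodesics have density one.
\end{Conj}

\section{Saddle Connections and the Hodge Norm}

We start by recalling period coordinates and the Hodge norm, referring to \cite{MaSm}, \cite{Fo} and \cite{ABEM} for details. In all that follows, $c$, $C$ and $A$ denote positive constants which depend only on the genus and may change from line to line, and $\ep\in(0,1]$.

Let $\cP$ be the space of holomorphic quadratic differentials with simple zeros on marked surfaces, and let $\cP^1=\cP\cap\cQ^1$. For $q\in\cP$ on the surface $X=\pi q$, let $\hat X$ be the double cover on which $q$ has a square root $\omega$. The anti-invariant part $H$ of $H^1(\hat X;\R)$ has dimension $h$, and carries the symplectic form $\langle u,u'\rangle=\frac12\int_{\hat X}u\wedge u'$. The classes $a_0=[\re\omega]$ and $b_0=[\im\omega]$ give local coordinates on $\cP$ with values in $H\oplus H$. The changes of coordinates are linear, the area of $q$ is $\langle a_0,b_0\rangle$, and
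$$g_t(a,b)=(e^ta,e^{-t}b).$$
The symplectic volume of $H$ defines a measure on $\cP$ which is invariant under $\Gamma$ and $g_t$. It has the form $\lambda^{2h-1}d\lambda\,d\mu$, where $\lambda^2$ is the area and $\mu$ is the Masur--Veech measure on $\cP^1$.

Let $\sys(q)$ be the length of a shortest saddle connection of $q$, and put
$$\cP_\ep=\{q\in\cP^1\ |\ \sys(q)\ge\ep\},\qquad \cT_\ep=\pi(\cP_\ep).$$
The function $\log\sys$ is $1$-Lipschitz along orbits. The sets $\cP_\ep/\Gamma$ are compact, and by \cite{MaSm},
\begin{equation}\label{thin}
\mu\big((\cP^1-\cP_\ep)/\Gamma\big)\le C\ep^2.
\end{equation}

\begin{Def}[Hodge Norm]
Let $q\in\cP^1$. Each $u\in H$ equals $[\re(m_u\omega)]$ for a unique function $m_u=q'/q$, where $q'$ is a holomorphic quadratic differential on $X$. The Hodge norm $\|u\|$ is the norm of $m_u$ in $L^2(X,|q|)$. We put $Ju=[\im(m_u\omega)]$.
\end{Def}

The operator $J$ is a complex structure compatible with the symplectic form, $\|u\|^2=\langle u,Ju\rangle$, and $Ja_0=b_0$. Let $H_0$ be the symplectic complement of the plane spanned by $a_0$ and $b_0$. It is $J$-invariant, and on both $H$ and $H_0$ the volume defined by the Hodge norm is the symplectic volume. Put
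\begin{align*}
H^+&=\R b_0\oplus H_0=\Big\{u\ \Big|\ \int\re m_u\,|q|=0\Big\},\\
H^-&=\R a_0\oplus H_0=\Big\{u\ \Big|\ \int\im m_u\,|q|=0\Big\}.
\end{align*}
Along an orbit we identify the spaces $H$ by parallel transport, and write $\|\cdot\|_t$ and $J_t$ for the structures at $g_tq$. The subspaces $H_0$ and $H^\pm$ do not depend on $t$.

We need some elementary flat geometry. Let $q\in\cP_\ep$. The open discs of radius $\ep/2$ about the zeros are embedded and disjoint. Let $\Omega$ be the complement of the discs of radius $\ep/4$. Every flat cylinder is bounded by saddle connections and so has circumference at least $\ep$. It follows that each point of $\Omega$ is the center of an embedded Euclidean disc of radius $\ep/8$. Thus every ball of radius $\ep$ has area at least $c\ep^2$, and the surface has diameter at most $C/\ep$. Going around the $4g-4$ removed discs, we see that the same bound holds for the path metric of $\Omega$.

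The surface also has a Delaunay triangulation by saddle connections, in which each triangle has circumradius at most the diameter \cite{MaSm}. Hence
\begin{equation}\label{del}
\ep\le\text{side}\le C/\ep\qquad\text{and}\qquad\sin(\text{angle})\ge c\ep^2
\end{equation}
for all sides and angles of these triangles.

\begin{Lem}\label{mero}
Let $q\in\cP_\ep$, and let $m=q'/q$ with $q'$ holomorphic. Then, with norms taken in $L^2(X,|q|)$:
\begin{itemize}
\item[(a)] the integral of $|m|$ along a saddle connection $\sigma$ of length $|\sigma|$ is at most $C\ep^{-1}|\sigma|\,\|m\|$;
\item[(b)] $\big\|m-\int m\,|q|\big\|\le C\ep^{-3}\|\im m\|$.
\end{itemize}
\end{Lem}

\begin{proof}
Near a zero, choose a coordinate with $q=z\,dz^2$. The distance to the zero is then $r=\frac23|z|^{3/2}$. For any constant $m_0$ the function $z(m-m_0)$ is holomorphic, so the maximum principle gives
\begin{equation}\label{pole}
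|m-m_0|\le(\ep/4r)^{2/3}\sup_\Omega|m-m_0|\qquad\text{for }r\le\ep/4.
\end{equation}

By the mean value inequality, $|m|\le C\ep^{-1}\|m\|$ on $\Omega$. By \eqref{pole} with $m_0=0$, each passage of $\sigma$ through a removed disc contributes at most $C\|m\|$ to the integral. Each such passage is accompanied by its own crossing of the annulus $\ep/4<r<\ep/2$, so there are at most $4|\sigma|/\ep$ of them. This proves (a).

The interior gradient estimate for the harmonic function $\im m$, together with the Cauchy--Riemann equations, gives $|\nabla m|\le C\ep^{-2}\|\im m\|$ on $\Omega$. If $m_0$ is a value taken by $m$ on $\Omega$, it follows that $|m-m_0|\le C\ep^{-3}\|\im m\|$ on $\Omega$. Since $r^{-4/3}$ is integrable with respect to area, \eqref{pole} gives $\|m-m_0\|\le C\ep^{-3}\|\im m\|$. The mean of $m$ is the constant closest to $m$ in $L^2$, which proves (b).
\end{proof}

The next lemma is a form of Forni's hyperbolicity estimate in which the dependence on $\ep$ is explicit.

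\begin{Lem}\label{gap}
Let $q\in\cP^1$, and let $a\in H^+$ and $b\in H^-$ be nonzero. Whenever $g_tq\in\cP_\ep$,
$$\frac d{dt}\log\big(e^t\|a\|_t\big)\ge c\ep^6\qquad\text{and}\qquad\frac d{dt}\log\big(e^{-t}\|b\|_t\big)\le-c\ep^6.$$
In particular, $e^t\|a\|_t$ is increasing and $e^{-t}\|b\|_t$ is decreasing on all of $\R$.
\end{Lem}

\begin{proof}
We may assume $t=0$. Forni's variational formula \cite[section 2]{Fo} states that $\frac d{dt}\|u\|_t^2=-2\re\int m_u^2\,|q|$ at $t=0$. The two derivatives in the statement are therefore
$$2\|\im m_a\|^2/\|m_a\|^2\qquad\text{and}\qquad-2\|\re m_b\|^2/\|m_b\|^2.$$
The mean of $m_a$ is purely imaginary, so its modulus is at most $\|\im m_a\|$. Lemma \ref{mero}(b) then gives $\|m_a\|\le C\ep^{-3}\|\im m_a\|$. The same reasoning applies to $im_b$.
\end{proof}

For $v=(a,b)\in H\oplus H$ we put $\|v\|=\|a\|+\|b\|$. We write $q+v$ for the endpoint of the straight segment in $\cP$ with initial point $q$ and displacement $v$, when this segment exists, and $[q+v]$ for its rescaling to unit area.

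\begin{Lem}\label{chart}
If $q\in\cP_\ep$ and $\ep^{-3}\|v\|\le c$, then $q+v$ exists and
$$d\big(\pi q,\pi(q+v)\big)\le C\ep^{-3}\|v\|,\qquad\tfrac12\sys(q)\le\sys([q+v])\le2\sys(q).$$
\end{Lem}

\begin{proof}
The vector $v$ changes the period of a saddle connection $\sigma$ by $\int_\sigma\re(m_a\omega)+i\int_\sigma\re(m_b\omega)$. By lemma \ref{mero}(a), this has modulus at most $C\ep^{-1}\|v\|\,|\sigma|$. By \eqref{del}, each Delaunay triangle is thus deformed by a linear map within $C\ep^{-3}\|v\|$ of the identity. If $c$ is small, no triangle degenerates along the segment, so $q+v$ exists.

The resulting piecewise affine map preserves the marking and the zeros, and has bi-Lipschitz constant at most $1+C\ep^{-3}\|v\|$. This gives the first estimate. It also gives the second, because $\sys$ is the least length of a path which either joins distinct zeros or is a noncontractible loop based at a zero.
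\end{proof}

We end this section with the derivative of $\pi$. The following lemma is known; see \cite{KaWr}.

\begin{Lem}\label{dpi}
For $q\in\cP^1$, the rule $d\pi(a,b)\mapsto b-Ja$ is a well defined isomorphism $T_{\pi q}\cT\to H$. The Teichm\"uller norm of $d\pi(a,b)$ is at least $\frac12\|b-Ja\|$.
\end{Lem}

\begin{proof}
Represent $a+ib$ by a closed anti-invariant form $\xi$ which vanishes near the zeros. The forms $\omega+t\xi$ define the nearby flat structures, so $d\pi(a,b)$ is represented by the Beltrami differential $\xi^{0,1}/\omega$. Its pairing with a holomorphic quadratic differential $mq$ is a constant multiple of $\int m\omega\wedge\xi$, which depends only on the class of $\xi$.

Put $u=b-Ja$. Then $a+ib=[m_a\omega]+iu$, and the harmonic representative of this class has $(0,1)$-part $\frac i2\overline{m_u\omega}$. The Teichm\"uller norm of $d\pi(a,b)$ is therefore
$$\frac12\sup_m\frac{\big|\int m\,\overline{m_u}\,|q|\big|}{\int|m|\,|q|}.$$
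This vanishes if $u=0$. Otherwise take $m=m_u$ and use $\int|m_u|\,|q|\le\|u\|$. Since $\dim\cT=h$, the lemma follows.
\end{proof}

\section{Geodesic Loops and Volume}

In this section we show that few geodesic segments come close to forming a loop. Let $\vol$ be the Busemann volume of the Teichm\"uller metric, which gives each tangent unit ball the volume of the Euclidean unit ball. We use the following known results.

\begin{Thm}\label{known}
Fix $X_0\in\cT$.
\begin{itemize}
\item[(a)] \textup{(Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM})} At most $Ce^{hs}$ elements $\psi\in\Gamma$ satisfy $d(X_0,\psi X_0)\le s$.
\item[(b)] \textup{(See \cite{Mc})} The volume of $\cM$ is finite.
\item[(c)] \textup{(Bers embedding and Royden's theorem; see \cite{Hu})} For every $X\in\cT$ there is a biholomorphism from $\cT$ onto a domain in $\C^{3g-3}$ which sends $X$ to $0$, and whose image contains the unit ball and lies in the ball of radius $C$. The metric $d$ is the Kobayashi metric.
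\end{itemize}
\end{Thm}

In (c), the usual statement involves the balls of a norm depending on $X$. A linear change of coordinates makes that norm uniformly comparable to the Euclidean one. By the Schwarz lemma, the coordinates in (c) are $C$-Lipschitz on all of $\cT$, and uniformly bi-Lipschitz on the preimage of the ball of radius $1/2$. Hence there is an $r_0\in(0,1)$ with
\begin{equation}\label{ball}
cr^h\le\vol B(X,r)\le Cr^h\qquad\text{for all }X\in\cT\text{ and }r\le r_0.
\end{equation}
We fix a measurable fundamental domain $\cF\subset\cT$ for $\Gamma$.

\begin{Lem}\label{orbit}
If $X\in\cT_\ep$, then at most $C\ep^{-A}e^{hs}$ elements $\psi\in\Gamma$ satisfy $d(X,\psi X)\le s$.
\end{Lem}

\begin{proof}
Write $X=\pi q$ with $q\in\cP_\ep$, and map each Delaunay triangle affinely to a unit equilateral triangle. By \eqref{del}, this map has dilatation at most $C\ep^{-A}$. Its target is one of finitely many Riemann surfaces, since the number of triangles is determined by $g$. So $X$ is within $C+A\log(1/\ep)$ of the orbit $\Gamma X_0$. Now apply theorem \ref{known}(a) and the triangle inequality.
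\end{proof}

\begin{Def}[Endpoint Map]
The endpoint map $E:\cP^1\times(0,\infty)\to\cT\times\cT$ is defined by $E(q,s)=(\pi q,\pi g_sq)$.
\end{Def}

The map $E$ is smooth, and it is injective by Teichm\"uller's uniqueness theorem. The main estimate of this section is a lower bound for its Jacobian. Note that only the initial differential is required to lie in $\cP_\ep$.

\begin{Prop}\label{jac}
For $q\in\cP_\ep$ and $s>0$, the Jacobian of $E$ at $(q,s)$, with respect to $\mu\times ds$ and $\vol\times\vol$, is at least
$$c\big(\ep^6\min(s,1)\big)^he^{hs}.$$
\end{Prop}

\begin{proof}
Identify the tangent spaces of $\cT$ at the two endpoints with $H$ by lemma \ref{dpi}. At each endpoint, the Teichm\"uller unit ball lies in the Hodge ball of radius $2$, so $\vol$ is at least $2^{-h}$ times the symplectic volume. On the tangent space of $\cP^1$, the measure $\mu$ is a constant multiple of the Hodge volume. It therefore suffices to compute with Hodge volumes.

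Put $a_s=e^sa_0$ and $b_s=e^{-s}b_0$. These vectors are orthonormal at $g_sq$. The derivative of $E$ is given by
$$(a,b)\mapsto\big(b-J_0a,\ e^{-s}b-e^sJ_sa\big),\qquad\partial_s\mapsto(0,-2b_s).$$
The tangent space of $\cP^1$ is the orthogonal sum of $H_0\oplus H_0$ and the space of vectors $(xa_0+yb_0,\ za_0-xb_0)$. Accordingly, $dE$ splits into two blocks.

The sum of the last vector and $\tau\partial_s$ is sent to
$$\big((y+z)a_0-2xb_0,\ (e^{2s}y+e^{-2s}z)a_s-2(x+\tau)b_s\big).$$
The determinant of this block has modulus $8\sinh2s\ge c\min(s,1)e^{2s}$.

On $H_0\oplus H_0$, row reduction shows that the determinant has modulus $|\det(e^sJ_s-e^{-s}J_0)|$. Let $B_t=\langle\cdot,J_t\,\cdot\rangle$ be the Hodge inner product on $H_0$, written as a matrix in a symplectic basis. Then $\det B_t=1$, and the quantity to be estimated is $|\det(e^sB_s-e^{-s}B_0)|$. Since $g_tq\in\cP_{\ep/3}$ for $0\le t\le1$, lemma \ref{gap} gives $e^{2s}B_s\ge(1+\zeta)B_0$, where $\zeta=c\ep^6\min(s,1)\le1$. Hence
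$$e^sB_s-e^{-s}B_0\ge\tfrac12\zeta e^sB_s$$
as quadratic forms, and this block contributes at least $(\zeta e^s/2)^{h-2}$. Multiplying the two contributions completes the proof.
\end{proof}

\begin{Cor}\label{push}
For every measurable $Z\subset\cM$,
$$\mu\{q\in\cP_\ep/\Gamma\ |\ \pi q\in Z\}\le C\ep^{-A}\vol(Z).$$
\end{Cor}

\begin{proof}
Lift the set so that $\pi q\in\cF$, and take its product with the interval $[r_0/2,r_0]$. The map $E$ sends this product injectively into the set of pairs $(X,Y)$ for which $X\in\cF$ lies over $Z$ and $d(X,Y)\le r_0$. Apply proposition \ref{jac} and \eqref{ball}.
\end{proof}

\begin{Cor}\label{loops}
Let $R\ge1$, $0<\rho\le1$ and $0<\delta\le r_0$. The set
$$\{(q,s)\in(\cP_\ep/\Gamma)\times[\rho,R]\ |\ d_{\cM}(\pi q,\pi g_sq)\le\delta\}$$
has $(\mu\times ds)$-measure at most $CR\,\ep^{-A}\rho^{-h}\delta^h$.
\end{Cor}

\begin{proof}
Consider the part of this set where $k\le s\le k+1$, for an integer $k\ge0$, and lift it so that $\pi q\in\cF$. Its image under $E$ consists of pairs $(X,Y)$ such that $X\in\cF\cap\cT_\ep$ and $d(Y,\psi X)\le\delta$ for some $\psi$ with $d(X,\psi X)\le k+2$. By theorem \ref{known}(b), lemma \ref{orbit} and \eqref{ball}, this image has volume at most $C\ep^{-A}e^{hk}\delta^h$. The map $E$ is injective, and its Jacobian on this part is at least $c(\ep^6\rho)^he^{hk}$. Divide, and sum over $k\le R$.
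\end{proof}

Corollary \ref{loops} gives no information about very short loops. These occur near the orbifold points, and we treat them separately. Let $U(\ep,\rho)\subset\cM$ be the image of the set of $X\in\cT_\ep$ such that $d(X,\psi X)\le\rho$ for some $\psi\in\Gamma-\{1\}$.

\begin{Prop}\label{short}
For all $\rho>0$, we have $\vol U(\ep,\rho)\le C\ep^{-A}\rho^2$.
\end{Prop}

\begin{proof}
By lemma \ref{orbit}, there is an integer $M\le C\ep^{-A}$ such that each point of $\cT_\ep$ is moved a distance at most $1$ by at most $M$ elements of $\Gamma$. Since $\vol(\cM)$ is finite, we may assume that $\rho\le c/M$ for a small constant $c$.

Suppose that $X\in\cT_\ep$, $\psi\ne1$ and $d(X,\psi X)\le\rho$. Two of the elements $1,\psi,\dots,\psi^M$ must coincide, so $\psi$ has finite order $k$. The orders of periodic mapping classes are bounded in terms of $g$, so $k\le C$. We work in the coordinates of theorem \ref{known}(c) centered at $X$. For $0\le j<k$ we have $|\psi^j(0)|\le C\rho$, and Cauchy's estimates bound the first and second derivatives of $\psi^j$ on the ball of radius $1/2$.

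We first argue that $\|D\psi(0)-I\|\ge c_1$ for a constant $c_1>0$. If not, and if $c_1$ and $\rho$ are small, then every $D\psi^j(0)$ is close to $I$. The average $\Psi=\frac1k\sum_{j<k}\psi^j$ is then injective on a ball of fixed radius about $0$, and this ball contains $\psi(0)$. As $\Psi\circ\psi=\Psi$, the map $\psi$ is the identity near $0$, and hence everywhere. This is a contradiction.

Choose a unit vector $e$ and a complex linear functional $L$ of norm one such that $f(z)=L(\psi(z)-z)$ satisfies $|\partial_ef(0)|\ge c_1$. On a ball of fixed radius, $\partial_ef$ stays within $c_1/2$ of $\partial_ef(0)$. Inside that ball, the set $\{|f|\le C\rho\}$ meets each complex line parallel to $e$ in a set of diameter $O(\rho)$. By Fubini's theorem, there is a constant $r_1\le\min(r_0,1/2)$ such that
\begin{equation}\label{fix}
\vol\{Y\in B(X,r_1)\ |\ d(Y,\psi Y)\le\rho\}\le C\rho^2.
\end{equation}

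Now take a maximal $r_1/2$-separated subset of $\cT_\ep/\Gamma$, with lifts $X_i$. The balls of radius $r_1/4$ about these points are disjoint in $\cM$, and each has volume at least $c/M$. So there are at most $CM$ points $X_i$. An element which moves some point of $B(X_i,r_1/2)\cap\cT_\ep$ by at most $\rho$ moves $X_i$ by at most $1$, so there are at most $M$ such elements for each $i$. By \eqref{fix}, each nontrivial one contributes at most $C\rho^2$. Therefore $\vol U(\ep,\rho)\le CM^2\rho^2$.
\end{proof}

\section{Closed Geodesics and Shadowing}

In this section we convert bounds on measure into bounds on the number of closed geodesics. We need the following consequences of the main theorems of \cite{EMR}.

\begin{Thm}[Eskin, Mirzakhani and Rafi]\label{emr}
The number of closed geodesics of length at most $R$ outside the principal stratum is $O(e^{(h-1)R})$. Moreover, for every $\theta\in(0,1)$ there are a compact set $K\subset\cP^1/\Gamma$ and a $\kappa>0$ such that only $O(e^{(h-\kappa)R})$ closed geodesics of length at most $R$ in $\cP^1/\Gamma$ spend at least the fraction $\theta$ of their length outside $K$.
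\end{Thm}

We may enlarge $K$ to a set of the form $\cP_\ep/\Gamma$. We apply the theorem twice. First let $\ep_0$ correspond to $\theta=1/100$. Choose $\nu\in(0,1]$ so that the rate $c\ep_0^6$ in lemma \ref{gap} is at least $2\nu$, and put
$$\eta=\nu/6,\qquad\chi=\nu/16.$$
Then let $\ep_1\le\ep_0$ correspond to $\theta=\eta/50$. All of these numbers depend only on $g$.

\begin{Def}[Tame Geodesic]
A closed geodesic is tame if it lies in $\cP^1/\Gamma$, spends at most the fraction $1/100$ of its length outside $\cP_{\ep_0}/\Gamma$, and spends at most the fraction $\eta/50$ of its length outside $\cP_{\ep_1}/\Gamma$.
\end{Def}

By theorem \ref{emr}, there is a $\kappa_0>0$ such that all but $O(e^{(h-\kappa_0)R})$ closed geodesics of length at most $R$ are tame.

\begin{Lem}\label{base}
Let $p\in\cP^1$ lie over a tame closed geodesic of length $\ell$. There is a $t_1\in[\ell/8,3\ell/8]$ such that $q_0=g_{-t_1}p$ belongs to $\cP_{\ep_0}$ and has the following properties. For $0\le t\le\ell$, $a\in H^+$ and $b\in H^-$, with norms taken along the orbit of $q_0$,
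\begin{gather}
\sys(g_tq_0)\ge\ep_1e^{-\eta\min(t,\ell-t)},\label{depth}\\
e^{-t}\|b\|_t\le e^{-\nu t}\|b\|_0,\qquad e^t\|a\|_t\le e^{-\nu(\ell-t)}e^\ell\|a\|_\ell.\label{contract}
\end{gather}
\end{Lem}

\begin{proof}
Call a point of the orbit \emph{good} if it lies in $\cP_{\ep_0}$, and if every orbit segment which starts or ends at it spends at most half of its time outside $\cP_{\ep_0}$ and at most the fraction $\eta$ of its time outside $\cP_{\ep_1}$. Apply the maximal ergodic inequality on the periodic orbit, in both time directions. It shows that the proportion of points which are not good is at most
$$\frac1{100}+2\cdot\frac2{100}+2\cdot\frac1{50}<\frac14.$$
So we may choose $t_1\in[\ell/8,3\ell/8]$ for which $q_0$ is good. Then $g_\ell q_0$ is good as well, and \eqref{contract} follows from lemma \ref{gap}.

The orbit visits $\cP_{\ep_1}$ within time $\eta t$ before $t$, and also within time $\eta(\ell-t)$ after $t$. Since $\log\sys$ is $1$-Lipschitz, \eqref{depth} follows.
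\end{proof}

\begin{Def}[Shadowing]
Fix $R$, and let $p\in\cP^1$ lie over a closed geodesic of length $\ell\in(R-1,R]$. A point $p'\in\cP^1$ shadows $p$ if $\frac12\sys(p)\le\sys(p')\le2\sys(p)$ and
$$d(\pi g_sp',\pi g_sp)\le e^{-\chi R}\qquad\text{for }0\le s\le\ell/2.$$
\end{Def}

Shadowing is required for only half of the period. This is what allows exponential accuracy at no cost in the next proposition.

\begin{Prop}\label{transfer}
Let $R\ge20$, and let $\cN$ be a set of tame closed geodesics with lengths in $(R-1,R]$. Let $F\ge0$ be a $\Gamma$-invariant measurable function on $\cP^1$, and let $\beta>0$. Suppose that over each $\gamma\in\cN$ there is a point $p$ such that
$$\int_{-1}^1F(g_tp')\,dt\ge\beta\qquad\text{for every $p'$ which shadows $p$.}$$
Then
$$\#\cN\le\frac{CRe^{hR}}{\beta}\int_{\cP^1/\Gamma}F\,d\mu.$$
\end{Prop}

\begin{proof}
Fix a compact set $\tilde K\subset\cP_{\ep_0}$ which maps onto $\cP_{\ep_0}/\Gamma$. For $\gamma\in\cN$ of length $\ell$, take $p$ as in the statement, and take $t_1$ and $q_0$ as in lemma \ref{base}. After applying an element of $\Gamma$, we may assume that $q_0\in\tilde K$. We have $g_\ell q_0=\phi_\gamma q_0$. For a small constant $r\in(0,1)$, define
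\begin{align*}
D&=\{(a,b)\in H^+\oplus H^-\ |\ e^\ell\|a\|_\ell\le r,\ \|b\|_0\le r\},\\
V_\gamma&=\{g_\tau[q_0+v]\ |\ v\in D,\ 0\le\tau\le r\}.
\end{align*}

We first show that the orbits through $V_\gamma$ follow $\gamma$. Let $v=(a,b)\in D$ and $0\le t\le\ell$. Put $v_t=(e^ta,e^{-t}b)$ and $t^*=\min(t,\ell-t)$. By \eqref{depth}, $g_tq_0\in\cP_\ep$ for $\ep=\ep_1e^{-\eta t^*}$. By \eqref{contract},
$$\ep^{-3}\|v_t\|_t\le2r\ep_1^{-3}e^{(3\eta-\nu)t^*}=2r\ep_1^{-3}e^{-\nu t^*/2}.$$
If $r$ is small enough, lemma \ref{chart} applies at every such $t$. Since the flow preserves straight segments, $g_t[q_0+v]=[g_tq_0+v_t]$. Hence this differential has $\sys$ within a factor $2$ of $\sys(g_tq_0)$, and for small $r$,
\begin{equation}\label{follow}
d\big(\pi g_t[q_0+v],\pi g_tq_0\big)\le\tfrac12e^{-\nu t^*/2}.
\end{equation}
For $t_1\le t\le t_1+\ell/2$ we have $t^*\ge\ell/8$, and the right side of \eqref{follow} is at most $e^{-\chi R}$. So $g_{t_1}[q_0+v]$ shadows $p$. Since $1\le t_1-\tau\le R-1$, we conclude that
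\begin{equation}\label{lower}
\int_0^RF(g_tq)\,dt\ge\beta\qquad\text{for every }q\in V_\gamma.
\end{equation}

Next we estimate the measure of $V_\gamma$. We use the Hodge volumes at $q_0$. The ball in $H^-$ has volume comparable to $r^{h-1}$. On $H_0$ the norms $\|\cdot\|_0$ and $\|\cdot\|_\ell$ define the same volume, while $\|b_0\|_\ell=e^\ell$. So the ellipsoid in $H^+$ has volume comparable to
$$(re^{-\ell})^{h-2}\cdot re^{-2\ell}=r^{h-1}e^{-h\ell}.$$
Since $H=\R a_0\oplus H^+=\R b_0\oplus H^-$, the map
$$(\lambda,\tau,a,b)\mapsto\big(\lambda e^\tau(a_0+a),\ \lambda e^{-\tau}(b_0+b)\big)$$
is injective on $[1,1+r]\times[0,r]\times D$, and its Jacobian there is bounded below. For small $r$, compactness of $\tilde K$ shows that its image lies in a single period chart about $q_0$. This image consists of differentials of area at most $2$ whose rescalings to unit area lie in $V_\gamma$. Fixing $r$, we obtain
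\begin{equation}\label{box}
\mu(V_\gamma)\ge ce^{-hR}.
\end{equation}

Finally we bound the overlaps. By \eqref{follow} at $t=\ell$, every $q\in V_\gamma$ satisfies $d(\pi g_Rq,\phi_\gamma\pi q_0)\le3$, and hence $d(\pi g_Rq,\phi_\gamma X_0)\le C$. For a given $q$, this leaves a bounded number of possibilities for $\phi_\gamma$, and so for $\gamma$. By \eqref{follow} at $t=0$, all of the sets $V_\gamma$ lie over one compact subset of $\cT$. The projection of their union to $\cP^1/\Gamma$ thus has fibers of bounded size. Using \eqref{lower}, \eqref{box} and the invariance of $\mu$, we get
$$c\beta e^{-hR}\,\#\cN\le\sum_{\gamma\in\cN}\int_{V_\gamma}\int_0^RF(g_tq)\,dt\,d\mu(q)\le CR\int_{\cP^1/\Gamma}F\,d\mu,$$
as required.
\end{proof}

\section{Simplicity and Clearance}

We now combine the estimates of section 3 with proposition \ref{transfer}.

\begin{proof}[Proof of Theorem 2]
Let $R\ge20$, and suppose first that $e^{-\chi R}\le\delta\le r_0/6$. Put $\rho=\delta^{1/2}$, and let $\ep\in(0,1]$ be a parameter to be chosen. We count the tame closed geodesics $\gamma$ of length $\ell\in(R-1,R]$ with $w(\gamma)<\delta$.

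For such a $\gamma$ there are times $t,t'$ and an element $\psi\notin\langle\phi_\gamma\rangle$ with $d(\tilde\gamma(t'),\psi\tilde\gamma(t))<\delta$. Multiplying $\psi$ on the left by a power of $\phi_\gamma$, we may assume that $|t'-t|\le\ell/2$. Exchanging the two times and inverting $\psi$ if necessary, we may assume that $t'\ge t$. Thus there are a point $p\in\cP^1$ over $\gamma$ and a number $s_0$ with
$$0\le s_0\le\ell/2,\qquad\psi\ne1,\qquad d(\pi g_{s_0}p,\psi\pi p)<\delta.$$
Let $p'$ be any point which shadows $p$. We divide the geodesics into three classes, and apply proposition \ref{transfer} to each.

\vskip 5pt
\noindent\emph{Class 1: $\sys(p)<\ep$.} Here $\sys(g_tp')<6\ep$ for $|t|\le1$. Take $F$ to be the indicator function of $\{\sys<6\ep\}$, and take $\beta=2$. By \eqref{thin}, this class has at most $CR\ep^2e^{hR}$ members.

\vskip 5pt
In the other two classes $\sys(p)\ge\ep$, so $g_tp'\in\cP_{\ep/6}$ for $|t|\le1$.

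\vskip 5pt
\noindent\emph{Class 2: $\sys(p)\ge\ep$ and $s_0\le\rho$.} The element $\psi$ moves $\pi p$ by at most $2\rho$. For $|t|\le\rho$ the point $\pi g_tp'$ is within $2\rho$ of $\pi p$, so $\psi$ moves it by at most $6\rho$. Take $F$ to be the indicator function of the part of $\cP_{\ep/6}$ lying over $U(\ep/6,6\rho)$, and take $\beta=2\rho$. By corollary \ref{push} and proposition \ref{short}, this class has at most $CR\ep^{-A}\rho\,e^{hR}$ members.

\vskip 5pt
\noindent\emph{Class 3: $\sys(p)\ge\ep$ and $s_0>\rho$.} Let $|t|\le\delta$ and $s_0\le s\le s_0+\delta$. Then $\pi g_tp'$ is within $2\delta$ of $\pi p$. Because $s_0\le\ell/2$, shadowing also places $\pi g_{t+s}p'$ within $3\delta$ of $\pi g_{s_0}p$. Hence $d_{\cM}(\pi g_tp',\pi g_{t+s}p')\le6\delta$. Define
$$F(q)=\Leb\{s\in[\rho,R]\ |\ d_{\cM}(\pi q,\pi g_sq)\le6\delta\}$$
for $q\in\cP_{\ep/6}$, and $F=0$ elsewhere. We may take $\beta=2\delta^2$. By corollary \ref{loops}, this class has at most $CR^2\ep^{-A}\rho^{-h}\delta^{h-2}e^{hR}$ members. Since $h\ge6$, we have $\rho^{-h}\delta^{h-2}=\delta^{h/2-2}\le\rho$.

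\vskip 5pt
Fix a value of $A$ which serves for both of the last two classes, and put $\ep=\delta^{1/(2A+4)}$. The three classes together have at most
$$CR^2\big(\ep^2+\ep^{-A}\delta^{1/2}\big)e^{hR}=2CR^2\delta^{1/(A+2)}e^{hR}$$
members.

It remains to remove the restrictions. The case $\delta<e^{-\chi R}$ follows from the case $\delta=e^{-\chi R}$. If $\delta>r_0/6$, or if $R$ is bounded, we use $N(R)\le Ce^{hR}$. Adding the geodesics which are not tame, we find a $\kappa\in(0,1)$ such that, for all $R\ge1$ and $\delta>0$, at most $CR^2(\delta^\kappa+e^{-\kappa R})e^{hR}$ closed geodesics with length in $(R-1,R]$ have $w(\gamma)<\delta$. Summing over unit intervals of lengths proves the first statement. For the second, take $\delta=R^{-B}$ with $B=4/\kappa$, and compare with $N(R)\sim e^{hR}/hR$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
A closed geodesic which is not simple has clearance zero. Let $\delta\to0$ in theorem 2, and decrease $\kappa$ to absorb the factor $R^2$. The asymptotic formula then follows from the theorem of Eskin and Mirzakhani.
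\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $\sigma\subset\cM$ be a curve of length at most $R$. Let $R'\le R$ be large, and put $\delta=e^{-\chi R'}$. By \eqref{ball}, the closed $2\delta$-neighborhood $Z$ of $\sigma$ has volume at most $CR\delta^{h-1}$.

Consider the tame closed geodesics with length in $(R'-1,R']$ which meet $\sigma$. Over each one, choose a point $p$ which projects into $\sigma$. As in class 1 above, at most $CR\ep^2e^{hR'}$ of them have $\sys(p)<\ep$. For the others, apply proposition \ref{transfer} with $R'$ in place of $R$, with $F$ the indicator function of the part of $\cP_{\ep/6}$ lying over $Z$, and with $\beta=2\delta$. By corollary \ref{push}, there are at most $CR^2\ep^{-A}\delta^{h-2}e^{hR'}$ of them. Take $\ep$ to be a small fixed power of $\delta$, sum over unit intervals of lengths, and add the geodesics which are not tame. This proves the first statement.

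For the second, choose simple closed geodesics of length at most $R$ one at a time, each disjoint from those already chosen. By theorem 1 there are at least $ce^{hR}/R$ candidates, and each choice removes at most $Ce^{(h-\kappa)R}$ of them. For large $R$, the process continues for at least $e^{\kappa R/2}$ steps.
\end{proof}

\end{document}
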